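\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sn{\mathbb{S}^n}
\def\eps{\varepsilon}
\def\la{\lambda_1(M)}
\def\sdl{s_{\delta}}
\def\cdl{c_{\delta}}
\def\moy{\frac{1}{V(M)}\int_M}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{tr}}
\def\Hess{\mathrm{Hess}\,}
\def\dvol{\,d\mathrm{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp eigenvalue pinching]{SHARP EIGENVALUE PINCHING AND APPLICATION TO THE STABILITY OF HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed hypersurfaces $M^n$ which are almost extremal for the moment of inertia, or for the first nonzero eigenvalue of the Laplacian, in an ambient space of bounded sectional curvature. We find the optimal rates at which they approach a geodesic sphere. For the eigenvalue pinching, we show that an $L^q$ bound on the second fundamental form makes $M$ an embedded, almost isometric sphere as soon as $q>2$, whereas $q>n$ was required until now. We also give counterexamples for $q=2$ in every dimension $n\geq2$. This decides a conjecture of Hu and Xu for all values of $q$. As an application, we obtain a linear rigidity estimate for stable constant mean curvature hypersurfaces, with no assumption on the second fundamental form.
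\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a space form, a closed stable hypersurface of constant mean curvature is extremal for an upper bound on its first eigenvalue, and is therefore round. When the ambient curvature varies, the hypersurface is only almost extremal, and one needs a pinching theorem. Such a theorem was proved by Grosjean and Roth (\cite{GR}). The aim of this paper is to find the best possible exponents in their result, both in the conclusion and in the assumption on the second fundamental form.

We begin with the inequalities involved. Let $(M^n,g)$, $n\geq2$, be a closed, connected, oriented manifold, isometrically immersed by $\phi$ in a complete manifold $N^{n+1}$ with sectional curvature $\mu\leq K^N\leq\delta$. We write $V(M)$ for its volume, $B$ for the second fundamental form and $H=\frac1n\tr B$ for the mean curvature. Norms on $M$ are normalized: $\|f\|_q^q=\moy|f|^q$. Let $\sdl$ solve $\sdl''=-\delta\sdl$ with $\sdl(0)=0$ and $\sdl'(0)=1$, let $\cdl=\sdl'$, and put $1/\sqrt\delta=+\infty$ if $\delta\leq0$. Extending an inequality of Reilly (\cite{Re}), Heintze (\cite{He}) showed that if $\phi(M)$ lies in a convex ball of radius at most $\frac{\pi}{4\sqrt\delta}$, then
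$$\la\leq nh^2,\qquad\text{where }h=(\|H\|_\infty^2+\delta)^{1/2}.$$
The associated pinching condition is
$$(\Lambda_\eps)\hspace{1cm}nh^2\leq(1+\eps)\la.$$
Let $r$ be the distance to a point $p\in N$. If $r<\min(\frac{\pi}{4\sqrt\delta},\mathrm{inj}(p))$ on $M$, the moment of inertia $J_p(M)=\|\sdl(r)\|_2$ satisfies $hJ_p(M)\geq1$. This leads to the condition
$$(I_{p,\eps})\hspace{1cm}h^2J_p(M)^2\leq1+\eps.$$
Let $\Theta=\frac1r\exp_p^{-1}\circ\,\phi$, with values in the unit sphere $\Sn$ of $T_pN$. We call $p$ a centre of mass of $M$ if $\int_M\sdl(r)\Theta=0$. For such a point and $\eps\leq\frac14$, $(\Lambda_\eps)$ implies $(I_{p,4\eps})$. The model sphere and the radial projection onto it are
$$S=S(p,R_0),\qquad R_0=\sdl^{-1}(1/h),\qquad F=\exp_p(R_0\Theta):M\longrightarrow S.$$

Theorem 1.1 of \cite{GR} says that, under $(I_{p,\eps})$, the Hausdorff distance $d_H(\phi(M),S)$ is at most $C\eps^\alpha/h$ and $F$ is a diffeomorphism with distortion at most $C\eps^\alpha$, for some small $\alpha=\alpha(q,n)$. It assumes bounds on $V(M)^{1/n}\|H\|_\infty$, on $\|H\|_\infty/h$, and on $V(M)^{1/n}\|B\|_q$ for some $q>n$. It also assumes that $(\delta-\mu)\sdl(r)^2\leq\eps$ on $M$. For the condition $(\Lambda_\eps)$, Hu and Xu (\cite{HX}) removed this last assumption. They obtained the exponent $\frac1{2(2n+1)}$ for the Hausdorff distance and, when $q>n$, the exponent $\min\big(\frac1{2(2n+1)},\frac{q-n}{2(q-n+qn)}\big)$ for the distortion. They conjectured that a bound on $V(M)^{1/n}\|B\|_q$, for any $q>0$, forces $M$ to be an embedded sphere (\cite[Conjecture 1.4]{HX}), and they noted that the range $q\leq n$ was open even in space forms.

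Space forms are treated in \cite{CG,Ro,HuX,AGR,AG}. In $\R^{n+1}$ these works allow weaker pinchings, involving integral norms of $H$, which we do not consider. Their diffeomorphism theorems also require $q>n$.

Our standing assumption, for a constant $A\geq1$, is
$$(H_{p,A})\hspace{.7cm}\phi(M)\subset B\Big(p,\min\Big(\frac{\pi}{4\sqrt\delta},\mathrm{inj}(p)\Big)\Big),\qquad V(M)^{1/n}h\leq A,\qquad\mu\geq-A^2h^2.$$
It covers the settings of \cite{GR} and \cite{HX} (see Remark \ref{settings}). Here is the first main result.

\begin{theo}\label{inertia}
Assume $(H_{p,A})$ and $(I_{p,\eps})$, and let $\alpha=\min\big(\frac12,\frac2n\big)$.
\begin{enumerate}
\item There is $C=C(n,A)$ such that, if $0<\eps\leq1/C$, then
$$d_H(\phi(M),S)\leq\frac Ch\,\eps^\alpha.$$
\item Suppose also that $V(M)^{1/n}\|B\|_q\leq A$ for some $q>2$. If $q\leq n$, suppose that $\la\geq h^2/A$. There is $C=C(n,q,A)$ such that, if $0<\eps\leq1/C$, then $\phi$ is an embedding, $F$ is a diffeomorphism, and
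$$\big||dF(e)|^2-1\big|\leq C\eps^\alpha\qquad\text{for every unit vector }e\in TM.$$
\end{enumerate}
\end{theo}

Under $(\Lambda_\eps)$ the lower bound on $\la$ is automatic, and the rate improves in dimensions $2$ and $3$. Put
$$\omega(\eps)=\eps\log(1/\eps)\ \text{ if }n=2,\qquad\omega(\eps)=\eps^{2/n}\ \text{ if }n\geq3.$$

\begin{theo}\label{lambda}
Let $p$ be a centre of mass of $M$ and let $q>2$. Assume $(H_{p,A})$ and $V(M)^{1/n}\|B\|_q\leq A$. There is $C=C(n,q,A)$ such that, if $(\Lambda_\eps)$ holds with $0<\eps\leq1/C$, then $\phi$ is an embedding, $F$ is a diffeomorphism, and for every unit vector $e\in TM$
$$d_H(\phi(M),S)\leq\frac Ch\,\omega(\eps),\qquad\big||dF(e)|^2-1\big|\leq C\omega(\eps).$$
\end{theo}

For stable hypersurfaces we can remove the bound on $B$ from \cite[Theorem 1.2]{GR}, and the estimate becomes linear.

\begin{theo}\label{stab}
Let $\phi$ be a stable constant mean curvature immersion, let $p$ be a centre of mass of $M$, and assume $(H_{p,A})$. There is $C=C(n,A)$ such that, if $\delta-\mu\leq\eps h^2$ with $0<\eps\leq1/C$, then $\phi$ is an embedding, $F$ is a diffeomorphism, and for every unit vector $e\in TM$
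$$d_H(\phi(M),S)\leq\frac Ch\,\eps,\qquad\big||dF(e)|^2-1\big|\leq C\eps.$$
\end{theo}

The last result shows that neither the range of $q$ nor the rate in Theorem \ref{lambda} can be improved.

\begin{theo}\label{sharp}
Let $N=\R^{n+1}$, $n\geq2$, $\mu=\delta=0$, and let $p$ denote the centre of mass. There is $A=A(n)$ such that, for every small $\eps>0$, the conditions $(H_{p,A})$ and $(\Lambda_\eps)$ are satisfied by
\begin{enumerate}
\item a hypersurface with $V(M)^{1/n}\|B\|_2\leq A$ which is not simply connected, and which is embedded if $n\geq3$;
\item an embedded sphere with $V(M)^{1/n}\|B\|_\infty\leq A$ for which both $h\,d_H(\phi(M),S)$ and $\max_{|e|=1}\big||dF(e)|^2-1\big|$ are at least $\omega(\eps)/A$.
\end{enumerate}
\end{theo}

\begin{rema}
The conjecture of Hu and Xu is therefore true for $q>2$ and false for $0<q\leq2$, in every dimension. The exponent $\alpha$ of Theorem \ref{inertia} is also optimal. Theorem \ref{sharp} excludes exponents above $\frac2n$, and a unit sphere centred at distance $\sqrt\eps$ from $p$ excludes exponents above $\frac12$.
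\end{rema}

The rates come from a potential estimate for a nonnegative function which is bounded and small in $L^1$. This replaces the Moser iteration of \cite{CG,GR,HX}. For $q\leq n$, the difficulty is that $M$ might cover $S$ several times. We show that if $q>2$, the sheets can only be joined or permuted over a set of small capacity, so that several sheets would make $\la$ small.

\section{Preliminaries}

We first replace $N$ by the ball of radius $\pi/\sqrt\delta$ in $T_pN$, with the metric pulled back by $\exp_p$. This changes neither $S$ nor $F$, and it does not decrease distances. We may then assume that
\begin{equation}\label{inj}
\mathrm{inj}(y)\geq\frac{\pi}{2\sqrt\delta}\qquad\text{for all }y\in B\Big(p,\frac{\pi}{3\sqrt\delta}\Big).
\end{equation}
For $\delta\leq0$ this is the Cartan--Hadamard theorem; for $\delta>0$ see \cite[Section 2.2]{HX}. Completeness of $N$ will not be used again.

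We write $\nabla$ and $\Delta=\mathrm{div}\,\nabla$ for the operators of $M$, and $\nabla^N$ and $\mathrm{Hess}$ for those of $N$. If $\nu$ is the unit normal, then $\Delta f=\tr_M\Hess f-nH\langle\nabla^Nf,\nu\rangle$. We abbreviate $s=\sdl(r)$ and $c=\cdl(r)$, and we put $\Phi=\int_0^r\sdl$. The Hessian comparison theorem gives $\Hess\Phi\geq c\,g^N$. At a maximum point of $r$ on $M$ we therefore have $H\langle\nabla^Nr,\nu\rangle\geq c/s>\sqrt{|\delta|}$. Hence
\begin{equation}\label{radius}
\|H\|_\infty^2>|\delta|\qquad\text{and}\qquad 1/h\leq\sdl(\max r),
\end{equation}
so $R_0$ is well defined and $R_0\leq\max r$.

\begin{rema}\label{settings}
By \eqref{radius}, $h\leq\sqrt2\|H\|_\infty$. In \cite{GR} one has moreover $\delta-\mu\leq\eps h^2$ and $|\delta|\leq\|H\|_\infty^2\leq A^2h^2$, so $(H_{p,A})$ holds after enlarging $A$. In \cite{HX}, $M$ lies in a ball $B(o,R)$ with $R\leq\min(\frac{\pi}{8\sqrt\delta},\mathrm{inj}(o))$, and the constants depend on $R$, $\mu$ and $\delta$. The centre of mass $p\in B(o,R)$ is taken after lifting to $T_oN$, where \eqref{inj} holds. Then $r<2R$ and $1/h\leq\sdl(2R)$, so our proofs apply.
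\end{rema}

All the statements are scale invariant, so \emph{until the end of Section \ref{secstab} we assume $(H_{p,A})$ and $h=1$}. The letter $C$ denotes large constants depending on $n$ and $A$, and also on $q$ when it is present. The constants in $O(\cdot)$ and the required smallness of $\eps$ depend on the same data. With $\kappa=\|H\|_\infty$, we have
$$-A^2\leq\mu\leq\delta\leq\tfrac12,\quad\tfrac12\leq\kappa^2\leq C,\quad C^{-1}\leq R_0\leq C,\quad\sdl(R_0)=1,\quad\cdl(R_0)=\kappa.$$
We measure the deviation from $S$ by the three functions
$$u=r-R_0,\qquad\psi=\int_{R_0}^r\sdl,\qquad v=\kappa s-c=\sdl(u).$$
The function $\psi$ is smooth. The central quantity of the paper is the defect $D=\Delta\psi+nv$. Since $\langle\nabla^Nr,\nu\rangle^2=1-|\nabla r|^2$, it satisfies
\begin{equation}\label{D}
D=(\tr_M\Hess\Phi-nc)+ns\big(\kappa-H\langle\nabla^Nr,\nu\rangle\big)\geq\frac{n\kappa}2\,s|\nabla r|^2.
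\end{equation}
We have $s^2-1=v(\kappa s+c)$. The factor $\kappa s+c$ is nondecreasing in $r$ and equals $2\kappa$ at $R_0$. Thus $s^2-1\geq2\kappa v$, and $J=J_p(M)$ satisfies
\begin{equation}\label{JD}
J^2-1\geq2\kappa\,\moy v=\frac{2\kappa}n\|D\|_1\geq0.
\end{equation}

Let $g_0$ be the round metric of $\Sn$. By Rauch's theorem the tensor $g-dr^2-s^2\Theta^*g_0$ is nonnegative. We denote its trace by $E$. The next statement is \cite[Proposition 2.1]{GR}, with this remainder kept.

\begin{pro}\label{LI}
If $p$ is a centre of mass and $(\Lambda_\eps)$ holds with $\eps\leq\frac14$, then $(I_{p,4\eps})$ holds and $\|E\|_1\leq n\eps$.
\end{pro}

\begin{proof}
Multiplying $D\geq0$ by $\kappa s+c$ and integrating gives
$$\moy s(\kappa c-\delta s)|\nabla r|^2\leq n(J^2-1).$$
If $\delta<0$, then $\kappa c-\delta s\geq2|\delta|s$. So, whatever the sign of $\delta$, we have $-\delta\|s\nabla r\|_2^2\leq\frac n2(J^2-1)$. The smooth map $Y=s\Theta$ satisfies $|dY|^2=c^2|\nabla r|^2+s^2|d\Theta|^2=n-\delta s^2|\nabla r|^2-E$. Hence
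\begin{equation}\label{dY}
\|dY\|_2^2\leq n+\frac n2(J^2-1)-\|E\|_1.
\end{equation}
As $Y$ has mean zero, $\|dY\|_2^2\geq\la J^2\geq n(1-\eps)J^2$. It follows that $(\frac12-\eps)(J^2-1)+\frac1n\|E\|_1\leq\eps$.
\end{proof}

We shall use the monotonicity formula of Allard and Michael--Simon (\cite{Al,MS}) in the following form. For $y\in B(p,\frac{\pi}{3\sqrt\delta})$, let $d=d(y,\phi(\cdot))$ and $M_t(y)=\{x\in M:d(x)<t\}$. By \eqref{inj} and Hessian comparison, there are $C_0\geq1$ and $0<t_0\leq\min(1/C_0,R_0/12)$, depending only on $n$ and $A$, such that
\begin{equation}\label{d2}
|\Delta(d^2/2)-n|\leq C_0d\qquad\text{on }M_{t_0}(y).
\end{equation}
We take $t_0$ so small that each ball $B(y,t_0)$, $y\in\phi(M)$, carries harmonic coordinates centred at $y$ with $g^N_{ij}(0)=\delta_{ij}$, $\frac12\leq(g^N_{ij})\leq2$ and $|\partial g^N_{ij}|\leq C$ (\cite{JK}). Let $b_n$ be the volume of the unit ball of $\R^n$, and let $f_\pm=\max(\pm f,0)$.

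\begin{lem}\label{mono}
The function $e^{C_0t}t^{-n}V(M_t(y))$ is nondecreasing on $(0,t_0]$. It is at most $C$, and it is at least $b_n$ if $y\in\phi(M)$. If $y=\phi(x)$ and $f\geq0$ is Lipschitz, then
\begin{equation}\label{mv1}
f(x)\leq C\int_Mf+C\int_0^{t_0}t^{-n}\int_{M_t(y)}|\nabla f|\,dt.
\end{equation}
If moreover $f$ is smooth and $\rho\leq t_0$, then
\begin{equation}\label{mv2}
f(x)\leq C\rho^{-n}\int_Mf+C\int_0^{\rho}t^{1-n}\int_{M_t(y)}(\Delta f)_-\,dt.
\end{equation}
\end{lem}

\begin{proof}
Let $I(t)=\int_{M_t(y)}f$. The divergence theorem and the coarea formula give $\int_{M_t(y)}\mathrm{div}(fd\nabla d)\leq tI'(t)$ for almost every $t$. By \eqref{d2},
$$\big(e^{C_0t}t^{-n}I\big)'\geq e^{C_0t}t^{-n-1}\int_{M_t(y)}d\,\langle\nabla f,\nabla d\rangle.$$
This inequality can be integrated because $I$ is nondecreasing. Moreover $\liminf_{t\to0}t^{-n}I(t)\geq b_nf(x)$ if $y=\phi(x)$. The choice $f=1$ gives the first assertions, since $V(M)\leq A^n$. In general, the integral on the right is at least $-t\int_{M_t(y)}|\nabla f|$, and for smooth $f$ it equals $\frac12\int_{M_t(y)}(t^2-d^2)\Delta f$. This gives \eqref{mv1} and \eqref{mv2}.
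\end{proof}

In particular $C^{-1}\leq V(M)\leq C$, so normalized and unnormalized integrals are comparable.

\section{An $L^1$-approach}

In this section and the next one we assume $(I_{p,\eps})$, with $\eps>0$ small.

\begin{lem}\label{L1}
The functions $u$, $\psi$, $v$ have the same sign, and their ratios are bounded by $C$. Moreover
$$0\leq D\leq C,\qquad\|D\|_1\leq C\eps,\qquad\|\psi\|_1\leq C\sqrt\eps.$$
\end{lem}

\begin{proof}
By Lemma \ref{mono}, a disjoint family of sets $M_{t_0}(y)$ with $y\in\phi(M)$ has at most $C$ members. As $M$ is connected, the oscillation of $r$ is at most $C$. Since $J^2\leq2$, we get $r\leq C$ on $M$. This gives the first assertion. It also gives $|\Hess\Phi|\leq C$, because $K^N\geq-A^2$, and so $D\leq C$. The bound on $\|D\|_1$ is \eqref{JD}.

Now multiply $\Delta\psi+nv\geq0$ by $v_-$ and integrate. By \eqref{D},
$$n\int_Mv_-^2\leq\int_{\{v<0\}}s\,\cdl(u)|\nabla r|^2\leq C\int_MD\leq C\eps.$$
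Hence $\int_M|v|=\frac1n\int_MD+2\int_Mv_-\leq C\sqrt\eps$.
\end{proof}

From now on we put $w=\|u\|_\infty+\eps$.

\begin{lem}\label{sup}
We have
\begin{equation}\label{pot}
\|\psi\|_\infty\leq C\|\psi\|_1+C\sup_{y\in\phi(M)}\int_0^{t_0}t^{1-n}\int_{M_t(y)}D\,dt.
\end{equation}
Consequently $w\leq C(\|\psi\|_1+\omega(\eps))\leq C\eps^\alpha$.
\end{lem}

\begin{proof}
The function $f=(\psi^2+\sigma^2)^{1/2}$ satisfies $(\Delta f)_-\leq|\Delta\psi|\leq D+C|\psi|$. Apply \eqref{mv2} and let $\sigma\to0$. The term $C|\psi|$ contributes at most $C\rho^2\|\psi\|_\infty$, which is absorbed by fixing $\rho$ small. This proves \eqref{pot}.

By Lemmas \ref{mono} and \ref{L1}, $\int_{M_t(y)}D\leq C\min(t^n,\eps)$. The last term of \eqref{pot} is therefore at most
\[C\int_0^{\eps^{1/n}}t\,dt+C\eps\int_{\eps^{1/n}}^1t^{1-n}dt\leq C\omega(\eps).\qedhere\]
\end{proof}

Thus $\phi(M)$ lies well inside the shell $\{|r-R_0|\leq4t_0\}$, on which $|\Hess r|\leq C$. On $M$ we have $s\geq\frac12$ and $|\Delta r|\leq C$, and \eqref{D} gives
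\begin{equation}\label{tilt}
\int_M|\nabla r|^2\leq C\eps.
\end{equation}
We next show that $M$ passes near every point of $S$. As in \cite{CG} we use the maximum principle, here with a barrier which gives a linear bound.

\begin{lem}\label{hole}
There is $L=L(n)$ such that $d_H(\phi(M),S)\leq Lw$.
\end{lem}

\begin{proof}
Let $k=2n+2$, $K=k(k+2)/2$, $L=4\sqrt K$ and $\rho=Lw$. Suppose that the lemma fails. Then some point of $S$ is farther than $\rho$ from $\phi(M)$, while the points of $F(M)$ are within $w$ of it. As $S$ is connected, there is $y\in S$ at distance exactly $\rho$ from $\phi(M)$. With $d=d(y,\phi(\cdot))$, consider on $M$ the function
$$f=(\rho/d)^k+Ku^2/\rho^2.$$
Its second term is at most $\frac1{16}$, and its maximum is at least $1$. At a maximum point $x$ we thus have $\rho\leq d\leq2\rho$, and $\theta=(\rho/d)^{k+2}$ lies in $[\frac18,1]$.

Along the segment from $y$ to $\phi(x)$, the second derivative of $r$ is bounded by $C$, and the values of $r$ at the two ends differ by at most $w$. So $|\langle\nabla^Nr,\nabla^Nd\rangle|\leq1/L+C\rho\leq\frac12$ at $\phi(x)$. Therefore
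$$|\nabla r|^2+|\nabla d|^2=2-\langle\nabla^Nr,\nu\rangle^2-\langle\nabla^Nd,\nu\rangle^2\geq\tfrac12.$$
Using $\Delta(d^2/2)\leq n+1$, we find at $x$
\begin{align*}
\rho^2\Delta f&=k\theta\big((k+2)|\nabla d|^2-\Delta(d^2/2)\big)+2K\big(|\nabla r|^2+u\Delta r\big)\\
&\geq k\theta\big(\tfrac{k+2}2-n-1\big)-Cw=k\theta-Cw>0.
\end{align*}
This is impossible at a maximum.
\end{proof}

\section{Proof of the diffeomorphism and of the quasi-isometry}

On the shell, write $g^N=dr^2+g_r$, where $g_r$ is a metric on $\Sn$. The comparison theorems give $-Cg_r\leq\partial_rg_r\leq Cg_r$ and $g_0\leq g_{R_0}\leq Cg_0$. Hence, for every unit vector $e\in TM$,
\begin{equation}\label{dF}
|dF(e)|^2=(1+O(w))\big(1-\langle e,\nabla r\rangle^2\big).
\end{equation}
So we need a pointwise bound on $|\nabla r|$. We first obtain it when $q>n$. We then show that one can reduce to this case whenever $V(M)$ is not much larger than $V(S)$. Finally we prove such a volume bound when $q>2$.

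The first lemma is Langer's graph lemma (\cite{La}), written in harmonic coordinates. We denote by $\mathbb D_\rho$ the disc of radius $\rho$ in $\R^n$.

\begin{lem}\label{graph}
Let $n<q<\infty$, $t\leq t_0$ and $x\in M$, and suppose that $\int_{M_t(\phi(x))}|B|^q\leq Kt^{n-q}$. In suitably rotated harmonic coordinates at $\phi(x)$, a neighbourhood of $x$ in $M$ is the graph of a function $f$ on $\mathbb D_{\sigma t}$ with
$$f(0)=0,\quad\partial f(0)=0,\quad|\partial f|\leq1,\quad\|\partial^2f\|_{L^q}\leq Ct^{n/q-1}.$$
Here $\sigma\in(0,\frac14]$ and $C$ depend only on $n$, $q$, $A$ and $K$.
\end{lem}

\begin{proof}
Make the tangent plane at $x$ horizontal. Suppose that a neighbourhood of $x$ is a graph over $\mathbb D_\rho$ with $|\partial f|\leq1$, where $\rho\leq t/4$. This graph lies in $M_t(\phi(x))$, and on it
\begin{equation}\label{Bij}
B_{ij}=-\langle\nu,\partial_{n+1}\rangle\,\partial_{ij}f+O(|\partial g^N|),\qquad|\langle\nu,\partial_{n+1}\rangle|\geq1/C.
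\end{equation}
This gives the bound on $\partial^2f$. Morrey's inequality then gives $|\partial f|\leq C(\rho/t)^{1-n/q}$, which is at most $\frac12$ if $\rho\leq\sigma t$ with $\sigma$ small. As $M$ is closed, the graph then extends to a larger disc. We conclude by continuity in $\rho$.
\end{proof}

\begin{pro}\label{super}
Suppose that $\|B\|_q\leq K$ for some $q>n$, and allow the constants to depend on $K$. Then
\begin{equation}\label{grad}
\|\nabla r\|_\infty\leq C\big(t^{-1}w+t\|\Delta\psi\|_\infty\big)\qquad\text{for }0<t\leq1.
\end{equation}
Moreover $|\nabla r|^2\leq Cw$, the map $F$ is a diffeomorphism, $\phi$ is an embedding, and $\big||dF(e)|^2-1\big|\leq Cw$ for every unit vector $e$.
\end{pro}

\begin{proof}
We may assume $q<\infty$. In the charts given by Lemma \ref{graph} at the scale $t_0$, the metric $g$ is uniformly elliptic and bounded in $C^{0,1-n/q}$. The interior gradient estimate for divergence form equations with H\"older coefficients (\cite[Theorem 8.32]{GT}), applied to $\psi$ on $\mathbb D_{\sigma t_0t}$, gives \eqref{grad}.

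Since $|\Delta\psi|\leq C$, the choice $t=\sqrt w$ yields $|\nabla r|^2\leq Cw$. The bound on $dF$ follows from \eqref{dF}. In particular $F$ is a local diffeomorphism, hence a covering of the simply connected manifold $S$. As $M$ is connected, $F$ is a diffeomorphism. It factors through $\phi$, so $\phi$ is injective.
\end{proof}

The next proposition is a version of Allard's regularity theorem (\cite{Al}). Since the ambient metric is controlled only through its curvature, we give a proof, following the blow-up method of White (\cite{W2}).

\begin{pro}\label{allard}
There is $\eta=\eta(n,A)>0$ such that, if $\eps\leq\eta$ and $V(M)\leq V(S)+\eta$, then $\|B\|_{2n}\leq1/\eta$.
\end{pro}

\begin{proof}
We first localize the volume bound. A segment of length less than $t\leq3t_0$ starting on $S$ projects radially to a curve of length less than $(1+Ct)t$. The curvature of $S$ is bounded, so Bishop's inequality gives
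\begin{equation}\label{volS}
V(S\cap B(y,t))\leq(1+Ct)b_nt^n\qquad\text{for }y\in S.
\end{equation}
Put $\rho=\sqrt w$. By Lemmas \ref{mono} and \ref{hole}, $V(M_\rho(y))\geq(1-C\rho)b_n\rho^n$ for all $y\in S$. By \eqref{volS}, $V(S\cap B(\phi(x),\rho))\leq(1+C\rho)b_n\rho^n$ for all $x\in M$.

Fix $y_0\in\phi(M)$ and $t\leq t_0$, and let $S'=S\setminus B(y_0,t+\rho)$. For $y\in S'$ the set $M_\rho(y)$ does not meet $M_t(y_0)$. Integrating its volume over $S'$ and using Fubini's theorem, we obtain $V(M\setminus M_t(y_0))\geq(1-C\rho)V(S')$. With \eqref{volS}, this gives
\begin{equation}\label{local}
V(M_t(y_0))\leq(1+Ct)b_nt^n+V(M)-V(S)+C\sqrt w.
\end{equation}

Suppose now that the proposition fails for $\eta=1/k$, for every $k$. The ambient space may depend on $k$, and we omit this index when possible. By \eqref{local} and monotonicity,
\begin{equation}\label{dens}
\limsup_{k\to\infty}\ \sup_{y\in\phi(M)}\frac{V(M_{\rho_k}(y))}{b_n\rho_k^n}\leq1\qquad\text{whenever }\rho_k\to0.
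\end{equation}
Let $Q_k(t)=\sup_{y\in\phi(M)}t^n\int_{M_t(y)}|B|^{2n}$. This function is nondecreasing and tends to $0$ with $t$. For fixed $t$, a bounded number of sets $M_t(y)$ cover $M$, so $Q_k(t)\to\infty$. We can thus choose $t_k\to0$ with $Q_k(t_k)\leq1<Q_k(2t_k)$.

Multiply all lengths and coordinates by $1/t_k$. Now $H$ and $\partial g^N$ are $O(t_k)$. By Lemma \ref{graph}, every point of $M$ is the centre of a graph over $\mathbb D_\sigma$ which is bounded in $W^{2,2n}$. Moreover $\int_{M_2(y_k)}|B|^{2n}\geq2^{-n}$ for some $y_k$. Intrinsic balls of radius $\sigma/8$ have volume at least $1/C$, and $V(M_3(y_k))\leq C$. So at most $C$ intrinsic balls of radius $\sigma/4$ cover $M_2(y_k)$. Consequently one of the graphs, say that of $f_k$, satisfies $\int|B|^{2n}\geq1/C$ over $\mathbb D_{\sigma/2}$.

By \eqref{Bij}, $g^{ij}\partial_{ij}f_k=O(t_k)$, with uniformly elliptic and uniformly H\"older coefficients. A subsequence of $f_k$ converges in $C^1$ and weakly in $W^{2,2n}$ to a solution $f$ of the Euclidean minimal surface equation. This solution is analytic. By \eqref{dens}, its graph has volume at most $b_nt^n$ in each small ball of radius $t$ about the origin. By the equality case of the Euclidean monotonicity formula, the graph is a cone near the origin, so $f=0$. The interior $W^{2,2n}$ estimate (\cite[Theorem 9.11]{GT}) now gives $\partial^2f_k\to0$ in $L^{2n}(\mathbb D_{\sigma/2})$. In view of \eqref{Bij}, this contradicts the choice of $f_k$.
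\end{proof}

We come to the range $2<q\leq n$. Away from a small set, $\Theta$ is a covering map. Since $M$ is only immersed, the sheets cannot be ordered by their height, and the covering may have monodromy. The following lemma removes the monodromy. Its proof combines the use of generic two-dimensional slices, familiar from the homotopy theory of Sobolev maps (\cite{W1}), with a majority vote in the manner of \cite{BLR}. Distances on $\Sn$ are here the chordal ones.

\begin{lem}\label{cover}
For $n\geq3$ there is $a=a(n)\in(0,1)$ with the following property. Let $Z\subset\Sn$ be a closed set, covered by a finite family of balls $B(z_i,\rho_i)$ which is invariant under $z\mapsto-z$. Put
$$U(z)=\sum_i\Big(\frac{\rho_i}{|z-z_i|}\Big)^{n-2},\qquad G=\{U<a\}\subset\Sn\setminus Z.$$
Then every covering space of $\Sn\setminus Z$ is trivial over $G$.
\end{lem}

\begin{proof}
Let $\xi,\xi'$ be independent, uniformly distributed points of $\Sn$. For fixed $z$, the great $2$-sphere $P(z,\xi,\xi')$ through the three points is almost surely well defined. It is the unit sphere of $\R z\oplus W$, where $W$ is a uniformly distributed $2$-plane of $z^\perp\simeq\R^n$. If it meets $B(z_i,\rho_i)$, then the projection $z_i'$ of $z_i$ on $z^\perp$ is within $\rho_i$ of $W$. A great circle has codimension $n-2$ in $\mathbb S^{n-1}$, so this event has probability at most $C(\rho_i/|z_i'|)^{n-2}$. Also $\sqrt2\,|z_i'|\geq\min(|z-z_i|,|z+z_i|)$. By the symmetry of the family,
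$$\mathrm{Prob}\big(P(z,\xi,\xi')\cap Z\neq\emptyset\big)\leq C_1U(z)$$
for some $C_1=C_1(n)\geq1$. We take $a=1/(8C_1)$.

Fix $o\in G$. For $z\in G$, let $\Gamma_{z,\xi}$ be the path made of the shortest arcs from $o$ to $\xi$ and from $\xi$ to $z$. With probability at least $\frac34$, both $P(o,\xi,\xi')$ and $P(z,\xi,\xi')$ miss $Z$. These spheres are simply connected. In that event $\Gamma_{z,\xi}$ and $\Gamma_{z,\xi'}$ are therefore both homotopic in $\Sn\setminus Z$, with fixed ends, to the broken arc $o\,\xi\,\xi'z$. By Fubini's theorem, some homotopy class $\Gamma_z$ of paths from $o$ to $z$ contains $\Gamma_{z,\xi}$ with probability at least $\frac34$. No other class can have probability above $\frac14$.

Let $z_j\to z$ in $G$, and let $\xi\notin\{\pm o,\pm z\}$ satisfy $\Gamma_{z,\xi}\in\Gamma_z$. As $Z$ is closed, for large $j$ the path $\Gamma_{z_j,\xi}$ lies in the class $\Gamma_z\cdot[z,z_j]$ obtained by adding the short arc from $z$ to $z_j$. By Fatou's lemma this class has probability above $\frac12$ for large $j$, so it equals $\Gamma_{z_j}$.

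It follows that lifting $\Gamma_z$ from a given point of the fibre over $o$ defines a continuous section over $G$. Path lifting is a bijection between fibres, so these sections trivialize the covering.
\end{proof}

\begin{pro}\label{volume}
Let $2<q\leq n$. Suppose that $V(M)^{1/n}\|B\|_q\leq A$ and $\la\geq1/A$. Then
$$V(M)\leq V(S)+C\big(w+\eps^{\frac{q-2}{2q}}\big).$$
\end{pro}

\begin{proof}
We begin by covering the set $T=\{|\nabla r|^2\geq\frac12\}$. The function $f=(4|\nabla r|^2-1)_+$ is at most $3$, and it is at least $1$ on $T$. By \eqref{tilt}, $V(\{f>0\})\leq C\eps$. Differentiating $|\nabla r|^2=1-\langle\nabla^Nr,\nu\rangle^2$ gives $|\nabla f|\leq C(1+|B|)$. With $m=(q+2)/2$, H\"older's inequality yields
$$\int_M|\nabla f|^m\leq C\eps^{1-m/q}=C\eps^{\frac{q-2}{2q}}.$$
Let $x\in T$. If $\int_{M_t(\phi(x))}|\nabla f|^m\leq\theta t^{n-2}$ for all $t\leq t_0$, then \eqref{mv1}, H\"older's inequality and Lemma \ref{mono} give
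$$1\leq C\eps+C\theta^{1/m}\int_0^{t_0}t^{-2/m}dt.$$
The integral converges because $m>2$, so $\theta\geq1/C$. Hence each $x\in T$ has a radius $t_x\leq t_0$ with $t_x^{n-2}\leq C\int_{M_{t_x}(\phi(x))}|\nabla f|^m$.

By compactness and Vitali's lemma, there are finitely many disjoint balls $B(\phi(x),t_x)$ whose triples cover $\phi(T)$. These triples lie in the shell, where the radial projection has bounded differential. Projecting them and adding the antipodal balls, we cover $Z=\Theta(T)$ by a symmetric family $B(z_i,\rho_i)$ with
$$\gamma:=\sum_i\rho_i^{n-2}\leq C\eps^{\frac{q-2}{2q}}.$$

Let $U$ and $G$ be as in Lemma \ref{cover}. Outside $T$, the singular values of $d\Theta$ lie in $[1/C,C]$, by \eqref{dF}. So $\Theta$ is a proper local diffeomorphism over $\Sn\setminus Z$, that is, a finite covering, possibly with empty fibres. By Lemma \ref{cover}, $\Theta^{-1}(G)$ is a disjoint union of open sets $G_1,\dots,G_l$, each mapped diffeomorphically onto $G$.

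We claim that $l\leq1$. The function $\zeta=(1-2U/a)_+$ is Lipschitz, with compact support in $G$. Since $\int_{\Sn}U\leq C\gamma$, we have $\int_{\Sn}\zeta^2\geq1/C$. Let $\Delta_0$ be the Laplacian of $\Sn$. Each $|z-z_i|^{2-n}$ is a multiple of the Green function of the conformal Laplacian, so $\Delta_0U=\frac{n(n-2)}4U$ on $G$. Therefore
$$\int_{\Sn}|\nabla\zeta|^2=\frac2a\int_{\Sn}\zeta\,\Delta_0U\leq C\gamma.$$
If $l\geq2$, the restrictions of $\zeta\circ\Theta$ to $G_1$ and to $G_2$, extended by zero, have disjoint supports and Rayleigh quotients at most $C\gamma$. Then $\la\leq C\gamma$, which is false for small $\eps$. This proves the claim.

By \eqref{dF}, the Jacobian of $F$ is at least $(1-Cw)(1-|\nabla r|^2)$. As $F$ is injective on $\Theta^{-1}(G)$, \eqref{tilt} gives $V(\Theta^{-1}(G))\leq V(S)+Cw$.

It remains to bound the volume of the complement. The set $\phi(\Theta^{-1}(B(z,t)))$ lies within $Ct$ of a radial segment of length $2w\leq1$. For small $t$ it is thus covered by $C/t$ balls of radius $Ct$, and Lemma \ref{mono} gives $V(\Theta^{-1}(B(z,t)))\leq Ct^{n-1}$. Hence $\int_M|\Theta-z|^{2-n}\leq C$ for every $z\in\Sn$, and
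\[V(M\setminus\Theta^{-1}(G))\leq\frac1a\int_MU\circ\Theta\leq C\gamma.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{inertia}]
Part (1) follows from Lemmas \ref{sup} and \ref{hole}. If $q>n$, part (2) follows from Proposition \ref{super} and Lemma \ref{sup}. If $2<q\leq n$, Propositions \ref{volume} and \ref{allard} give $\|B\|_{2n}\leq1/\eta$ for small $\eps$, and we apply Proposition \ref{super} with the exponent $2n$.
\end{proof}

The term $\sqrt\eps$ in Lemma \ref{L1} accounts for translations of the sphere. Under the eigenvalue pinching it disappears at the centre of mass.

\begin{lem}\label{centre}
Suppose that $p$ is a centre of mass, that $(\Lambda_\eps)$ holds, that $F$ is a diffeomorphism and that $|\nabla r|^2\leq\frac12$. Then $\|\psi\|_1\leq C\eps$.
\end{lem}

\begin{proof}
Identify $M$ with $\Sn$ by $\Theta$. The metrics $g$ and $g_0$ are uniformly equivalent. The nonnegative tensor $g-s^2g_0$ has trace $E'=E+|\nabla r|^2$, and $\|E'\|_1\leq C\eps$ by Proposition \ref{LI} and \eqref{tilt}. We have
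$$s=1+\kappa\psi+O(\psi^2),\qquad v=\psi+O(\psi^2),\qquad|g-g_0|\leq C(E'+|\psi|),$$
and $d\mathrm{vol}_g=(1+O(E'))s^n\dvol_0$. Put $\beta=\eps+\|\psi\|_2^2$. The condition $\int_Ms\Theta\dvol_g=0$ becomes
\begin{equation}\label{first}
(n+1)\kappa\int_{\Sn}\psi\,\Theta\dvol_0=O(\beta).
\end{equation}

Let $\ell$ be the orthogonal projection of $\mathrm{sgn}\,\psi$ on the first spherical harmonics, and solve $\Delta_0\zeta+n\zeta=\mathrm{sgn}\,\psi-\ell$ with $\zeta$ orthogonal to them. Then $|\ell|\leq C$ and $\|\zeta\|_{C^1}\leq C\|\zeta\|_{W^{2,2n}}\leq C$. By the definition of $D$,
$$\int_M\big(nv\zeta-\langle\nabla\psi,\nabla\zeta\rangle\big)\dvol_g=\int_MD\zeta\dvol_g=O(\eps).$$
Replacing $g$ by $g_0$ and $v$ by $\psi$ changes the left side by at most $C\int_M(E'+|\psi|)(|\nabla\psi|+|\psi|)$, which is $O(\beta)$ by \eqref{tilt}. So $\int_{\Sn}\psi(\mathrm{sgn}\,\psi-\ell)\dvol_0=O(\beta)$. With \eqref{first} we get $\|\psi\|_1\leq C\beta\leq C\eps+Cw\|\psi\|_1$, and the last term is absorbed.
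\end{proof}

\begin{proof}[Proof of Theorem \ref{lambda}]
By Proposition \ref{LI}, after replacing $\eps$ by $4\eps$ both $(\Lambda_\eps)$ and $(I_{p,\eps})$ hold. Moreover $\la\geq1$. As in the proof of Theorem \ref{inertia}, Proposition \ref{super} applies. Lemmas \ref{centre} and \ref{sup} then give $w\leq C\omega(\eps)$. We conclude with Lemma \ref{hole} and Proposition \ref{super}.
\end{proof}

\section{Application to stable hypersurfaces}\label{secstab}

An immersion of constant mean curvature is stable if the second variation of area is nonnegative for volume preserving variations. Equivalently (\cite{BCE}),
$$\int_M\big(\Ric^N(\nu,\nu)+|B|^2\big)f^2\leq\int_M|\nabla f|^2\qquad\text{whenever }\int_Mf=0.$$
This inequality controls $B$ in $L^2$, which is the exponent excluded from Proposition \ref{volume}. We shall instead take the volume bound from the following result (\cite[Theorem 1 and Remark 1]{AX}). Here $\underline{\Ric}$ is the lowest eigenvalue of the Ricci tensor.

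\begin{theo}[Antonelli--Xu]\label{AX}
Let $M^n$ be a closed connected Riemannian manifold with $n\geq3$, and let $0\leq\gamma\leq\frac{n-1}{n-2}$ and $\lambda>0$. If
$$\int_M\big(\gamma|\nabla f|^2+\underline{\Ric}\,f^2\big)\geq(n-1)\lambda\int_Mf^2$$
for all smooth $f$, then $V(M)\leq\lambda^{-n/2}V(\Sn)$.
\end{theo}

For $n=2$ the same conclusion holds for any $\gamma$, by taking $f=1$ and using the Gauss--Bonnet formula.

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\tau=B-Hg$. Since $H^2+\mu\geq1-\eps$, stability gives
\begin{equation}\label{st}
\int_M\big(n(1-\eps)+|\tau|^2\big)f^2\leq\int_M|\nabla f|^2\qquad\text{whenever }\int_Mf=0.
\end{equation}
Thus $(\Lambda_{2\eps})$ and $(I_{p,8\eps})$ hold. We replace $\eps$ by $8\eps$, so that the previous sections apply. Using the components of $Y$ in \eqref{st}, together with \eqref{dY} and $s\geq\frac12$, we get $\int_M|\tau|^2\leq C\eps$.

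Let $f$ be any smooth function, with mean $\bar f$. From $f^2\leq\frac n{n-1}(f-\bar f)^2+n\bar f^2$ and \eqref{st} we obtain
\begin{equation}\label{tau2}
\frac{n-1}n\int_M|\tau|^2f^2\leq\int_M|\nabla f|^2+C\eps\int_Mf^2.
\end{equation}
Let $\sigma=\eps^{1/(2n+2)}$ and $W=\{|\tau|>\sigma\}$, so that $V(W)\leq C\sigma^{2n}$. Apply \eqref{mv1} to $f^2$ and integrate over $x\in W$. By Fubini's theorem and Lemma \ref{mono},
$$\int_Wf^2\leq CV(W)\int_Mf^2+C\int_0^{t_0}\frac{\min(t^n,V(W))}{t^n}\,dt\int_M|\nabla f^2|\leq C\sigma^2\int_M\big(f^2+|\nabla f|^2\big).$$
Since $|\tau|\leq\sigma+\sigma|\tau|^2+\sigma^{-1}\mathbf 1_W$, it follows that
\begin{equation}\label{tau1}
\int_M|\tau|f^2\leq C\sigma\int_M\big(f^2+|\nabla f|^2\big).
\end{equation}

As $\tau$ is trace free, $|\tau(e)|^2\leq\frac{n-1}n|\tau|^2$ for unit vectors $e$. The Gauss equation gives
\begin{align*}
\Ric(e,e)&\geq(n-1)(\mu+H^2)+(n-2)H\tau(e,e)-|\tau(e)|^2\\
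&\geq(n-1)(1-\eps)-C|\tau|-\tfrac{n-1}n|\tau|^2.
\end{align*}
By \eqref{tau2} and \eqref{tau1}, Theorem \ref{AX} applies with $\gamma=1+C\sigma$ and $\lambda=1-C\sigma$. Since $V(\Sn)\leq V(S)$, we get $V(M)\leq V(S)+C\sigma$. Hence Propositions \ref{allard} and \ref{super} apply, and Lemma \ref{centre} gives $\|\psi\|_1\leq C\eps$.

It remains to prove that $w\leq C\eps$. The function $H\langle\nabla^Nr,\nu\rangle$ does not vanish, and it is positive where $r$ is maximal. So it equals $\kappa(1-|\nabla r|^2)^{1/2}$. Hessian comparison with the curvature $\mu$ gives $\tr_M\Hess\Phi-nc\leq C(\delta-\mu)$. By \eqref{D},
$$D\leq C(\eps+|\nabla r|^2).$$
Since $|\nabla r|^2\leq Cw$, this shows that $|\Delta\psi|\leq Cw$. Then \eqref{grad} with $t=1$ gives $|\nabla r|\leq Cw$, and so $D\leq C(\eps+w^2)$. Now \eqref{pot} yields $w\leq C(\eps+w^2)$. As $w$ is small, $w\leq C\eps$. Lemma \ref{hole} and Proposition \ref{super} finish the proof.
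\end{proof}

\section{Optimality of the exponents}

In this section we prove Theorem \ref{sharp}. The constants $C$ depend only on $n$, and the notation $u$, $w$ of the previous sections is no longer in force. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

We shall use the conformal map $(z,u)\mapsto e^uz$ from the cylinder $\Sn\times\R$ to $\R^{n+1}\setminus\{0\}$. The curvatures of a hypersurface for the two metrics are related by
\begin{equation}\label{conf}
H=e^{-u}\big(H_{\rm cyl}+\langle\nu_{\rm cyl},\partial_u\rangle\big),\qquad|B|\leq e^{-u}\big(|B_{\rm cyl}|+\sqrt n\big).
\end{equation}
Let $\vartheta$ be the spherical distance to a point of $\Sn$. For a graph $u=u(\vartheta)$, put $y=u'/\sqrt{1+u'^2}$. Its principal curvatures in the cylinder are $-y'$ and $-y\cot\vartheta$, so that
\begin{equation}\label{Hcyl}
nH_{\rm cyl}=-(\sin\vartheta)^{1-n}\big(y\sin^{n-1}\vartheta\big)'.
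\end{equation}

For part (1), it suffices to find a sequence of hypersurfaces which are not simply connected, have $V(M)$ and $\int_M|B|^2$ bounded, and satisfy
\begin{equation}\label{goal}
\limsup\|H\|_\infty\leq1,\qquad\liminf\la\geq n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp} (1) for $n\geq3$]
We join two spheres by catenoidal necks. With a fixed number of necks, as in the examples of \cite{AGR}, $\la$ tends to $0$. We let their number grow at the critical rate of the crushed ice problem (\cite{RT}).

Let $\{z_i\}$ be a maximal $5\ell$-separated subset of $\Sn$, with $\ell\to0$. It has at most $C\ell^{-n}$ points, and the geodesic balls $B(z_i,5\ell)$ cover $\Sn$ with multiplicity at most $C$. Define $\rho$ by
$$\rho^{n-2}=K\ell^n,$$
where $K=K(n)$ will be chosen below. Note that $\rho/\ell\to0$. Around each $z_i$, define $u$ for $\rho\leq\vartheta\leq2\ell$ by
$$u(\rho)=0,\qquad y=\chi(\vartheta/\ell)\Big(\frac{\sin\rho}{\sin\vartheta}\Big)^{n-1}.$$
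Extend $u$ by the constant $u(2\ell)$ to $\Omega=\Sn\setminus\bigcup B(z_i,\rho)$. Since $n\geq3$, we have $0\leq u\leq C\rho$. Let $M$ be the union of the graphs of $u$ and $-u$ over $\Omega$.

Near $\vartheta=\rho$, the profile $\vartheta(u)$ is the even solution of $\vartheta''=(n-1)(1+\vartheta'^2)\cot\vartheta$ with $\vartheta(0)=\rho$. So $M$ is smooth and embedded. After scaling by $1/\rho$, each neck $\{\vartheta\leq4\rho\}$ converges smoothly to a compact piece of a catenoid. Being the double of $\Omega$, the manifold $M$ is not simply connected. Its volume is bounded.

By \eqref{Hcyl}, $|H_{\rm cyl}|\leq C\rho^{n-1}\ell^{-n}=CK\rho$. Also $|B_{\rm cyl}|\leq C\rho^{n-1}\vartheta^{-n}$ for $\vartheta\leq2\ell$, and $B_{\rm cyl}=0$ elsewhere. Hence $\int_M|B_{\rm cyl}|^2\leq C\ell^{-n}\rho^{n-2}=CK$. By \eqref{conf}, the image of $M$ in $\R^{n+1}$ has $\int_M|B|^2$ bounded and $\limsup\|H\|_\infty\leq1$.

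The two induced metrics differ by a factor which tends uniformly to $1$. So we may estimate $\la$ for the metric induced by the cylinder. Suppose that $\la\to\lambda<n$ along a subsequence. We can choose a first eigenfunction $\varphi$ which is even or odd under $u\mapsto-u$. We view it as a function on $(\Omega,g_0+du^2)$, with $\int\varphi^2=1$. Outside the balls $B(z_i,2\rho)$, this metric lies between $g_0$ and $Cg_0$, and it tends to $g_0$ in measure.

Suppose that $\varphi$ is odd. Then it vanishes on $\partial\Omega$, and the Poincar\'e inequality on the necks shows that their total contribution to $\int\varphi^2$ is at most $C\rho^2$. Multiply $\varphi$ by $1-\chi(\vartheta/2\rho)$ near each $z_i$. We get a function $\tilde\varphi$ on $\Sn$ which vanishes on the balls $B(z_i,2\rho)$, with $\int|\nabla\tilde\varphi|^2\leq C$ and $\int\tilde\varphi^2\geq1/C$. The Cauchy--Schwarz inequality along the rays from $z_i$ gives
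$$\int_{B(z_i,5\ell)}\tilde\varphi^2\leq C\ell^n\rho^{2-n}\int_{B(z_i,5\ell)}|\nabla\tilde\varphi|^2=\frac CK\int_{B(z_i,5\ell)}|\nabla\tilde\varphi|^2.$$
Summing over $i$ gives $K\leq C$. We fix $K$ larger than this constant, which excludes the odd case for small $\ell$.

So $\varphi$ is even, and it has mean zero on $\Omega$. Extend it from each annulus $\{2\rho\leq\vartheta\leq4\rho\}$ to $B(z_i,2\rho)$, with Dirichlet energy at most $C$ times that on the annulus. The resulting functions are bounded in $W^{1,2}(\Sn)$. A subsequence converges weakly, and strongly in $L^2$, to some $\varphi_\infty$. The total measure of the annuli tends to $0$, and hence so does their contribution to $\int\varphi^2$. By the Poincar\'e inequality the same is true of the necks. Therefore $\varphi_\infty$ has mean zero, $\int\varphi_\infty^2=1$ and $\int|\nabla\varphi_\infty|^2\leq\lambda<n$. This is impossible on $\Sn$, and \eqref{goal} follows.
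\end{proof}

\begin{rema}
With two necks, $\ell$ fixed and $\rho\to0$, the same construction gives embeddings of $\mathbb S^1\times\mathbb S^{n-1}$ which satisfy $(I_{0,\eps})$ with $\eps\to0$ and have $\int_M|B|^n$ bounded. So the assumption on $\la$ in Theorem \ref{inertia} cannot be dropped when $q\leq n$. For pinchings with integral norms of $H$, this phenomenon was found in \cite{AGR}.
\end{rema}

In dimension $2$ each neck carries a definite amount of $\int|B|^2$, and another construction is needed.

\begin{proof}[Proof of Theorem \ref{sharp} (1) for $n=2$]
We resolve the branch points of a triple cover of $\mathbb S^2$ by Enneper surfaces. Take a maximal $5\ell$-separated subset of $\mathbb S^2$, and delete at most two points so that the number $m$ of remaining points $z_i$ is a multiple of $3$. The balls $B(z_i,25\ell)$ cover $\mathbb S^2$ with multiplicity at most $C$. Let $\Pi:M\to\mathbb S^2$ be the cyclic cover given in a stereographic coordinate by $w^3=\prod(z-z_i)$. It has genus $m-2$. We give it the singular metric $g_*=\Pi^*g_0$.

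We claim that $\lambda_1(g_*)=2$ if $\ell$ is small. Every function on $M$ is the sum of a function lifted from $\mathbb S^2$ and a function $\varphi$ with zero sum on the fibres. This splitting is orthogonal both in $L^2$ and for the energy, so it suffices to treat $\varphi$. For $t\leq\ell$, the curve $\Pi^{-1}(\partial B(z_i,t))$ is a circle of length at most $6\pi\ell$, on which $\varphi$ has mean zero. By Wirtinger's inequality, $\int\varphi^2\leq9\ell^2\int|\nabla\varphi|^2$ on $\Pi^{-1}(B(z_i,\ell))$.

Let $\hat\varphi(z)=(\sum_{\Pi(x)=z}\varphi(x)^2)^{1/2}$, so that $|\nabla\hat\varphi|^2(z)\leq\sum_{\Pi(x)=z}|\nabla\varphi|^2(x)$. The Poincar\'e inequality gives
$$\int_{B(z_i,25\ell)}\hat\varphi^2\leq C\int_{B(z_i,\ell)}\hat\varphi^2+C\ell^2\int_{B(z_i,25\ell)}|\nabla\hat\varphi|^2.$$
Summing over $i$, we get $\int_M\varphi^2\leq C\ell^2\int_M|\nabla\varphi|^2$, and the claim follows. We fix such an $\ell$, with $m\geq3$.

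For each $i$, identify $\R^3=z_i^\perp\oplus\R z_i$ with $\mathbb C\times\R$. The inversion
$$\Psi_i(x)=-z_i+2\frac{x+z_i}{|x+z_i|^2}$$
maps $\mathbb C\times\{0\}$ conformally into $\mathbb S^2$, and it sends $0$ to $z_i$. So there are disjoint conformal charts $\{|\zeta|<3a\}$ around the branch points, in which $\Pi=\Psi_i(\zeta^3,0)$. For small $t>0$, let $\phi_t=\Pi$ outside these charts, and in them let
$$\phi_t(\zeta)=\Psi_i\Big((\zeta^3,0)+\chi(|\zeta|/a)\big(-3t^2\bar\zeta,\ 3t\,\mathrm{Re}\,\zeta^2\big)\Big).$$
Outside the discs $\{|\zeta|<a\}$, $\phi_t$ converges smoothly to the immersion $\Pi$ as $t\to0$. There $|H|\to1$ and $B$ is bounded.

On each disc, $\phi_t=\Psi_i\circ\mathcal E_t$, where $\mathcal E_t(\zeta)=(\zeta^3-3t^2\bar\zeta,3t\,\mathrm{Re}\,\zeta^2)$ is Enneper's minimal surface. Its metric is $9(|\zeta|^2+t^2)^2|d\zeta|^2$, so $\phi_t$ is an immersion. Let $\nu_t$ be the unit normal of $\mathcal E_t$. The transformation law of the mean curvature under $\Psi_i$ gives
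$$|H|=|\langle\mathcal E_t+z_i,\nu_t\rangle|\leq1+|\langle\mathcal E_t,\nu_t\rangle|.$$
The last term tends to $0$ uniformly. Indeed $\mathcal E_t$ is small near $\zeta=0$, and away from $0$ it converges smoothly to an immersion into the plane $\mathbb C\times\{0\}$. Enneper's surface has $\int|\tau|^2=8\pi$, and this integral is conformally invariant. So $\int_M|B|^2$ stays bounded, as does the area.

Finally, the metrics $g_t$ induced by $\phi_t$ are conformal to $g_*$ on the discs, and they converge smoothly to $g_*$ elsewhere. So the ratio of the two Dirichlet energies tends to $1$, uniformly over all functions. The area forms of $g_t$ converge uniformly to that of $g_*$. Normalized first eigenfunctions of $g_t$ with bounded eigenvalues are thus bounded in $W^{1,2}$ for a fixed smooth metric. Rellich's theorem gives $\liminf\lambda_1(g_t)\geq\lambda_1(g_*)=2$, which proves \eqref{goal}.
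\end{proof}

The last example is a sphere with two small dents. Krummel and Maggi (\cite{KM}) obtained related sharp estimates for the perimeter deficit under an upper bound on $H$, with the same logarithm in dimension $2$.

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Let $\vartheta$ be the distance to a pole of $\Sn$. For small $t>0$, put
$$\varrho=(t^2+\sin^2\vartheta)^{1/2},\qquad f=\chi\Big(\frac{\sin\vartheta}t\Big)+t^n\varrho^{1-n}.$$
Then $0\leq f\leq1+t$, and the mean $\bar f$ of $f$ is at most $Ct^n$. Define $u$ by $u(\pi/2)=0$ and
$$y(\vartheta)=(\sin\vartheta)^{1-n}\int_0^\vartheta(f-\bar f)\sin^{n-1}.$$
On $[0,\pi/2]$ we have
\begin{equation}\label{y}
C^{-1}t^n\vartheta^{1-n}\mathbf 1_{\{\vartheta\geq t\}}-Ct^n\leq y,\qquad|y|\leq C\min(\vartheta,t^n\varrho^{1-n})\leq Ct.
\end{equation}
The function $u$ is smooth on $\Sn$ and invariant under $z\mapsto-z$. So $M=\{e^{u(z)}z\}$ is an embedded sphere with centre of mass $0$. Integrating \eqref{y} gives
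$$-u(0)\geq\omega(t^n)/C,\qquad|u|\leq Ct^n\varrho^{3/2-n}\int_0^{\pi/2}\varrho^{-1/2}\leq Ct^n\varrho^{3/2-n}.$$
In particular $u\to0$ uniformly, and $n|u|\leq f+Ct^n$. By \eqref{conf} and \eqref{Hcyl}, $|B|\leq C$ and
$$0<H=e^{-u}\Big(\sqrt{1-y^2}-\frac{f-\bar f}n\Big)\leq\exp\Big(-u-\frac{f-\bar f}n\Big)\leq1+Ct^n.$$

The metric $g=e^{2u}(g_0+du^2)$ tends uniformly to $g_0$, and $\int_{\Sn}|g-g_0|\leq Ct^n$. Let $\varphi$ have mean zero for $g_0$. Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is its projection on the first harmonics. Since $\|\varphi_1\|_{C^1}^2\leq C\int\varphi^2$, we obtain
$$\int_M\big(|\nabla\varphi|^2-n\varphi^2\big)\geq\frac1C\|\varphi_2\|_{W^{1,2}}^2-C\int_{\Sn}|g-g_0|\big(|\nabla\varphi|^2+\varphi^2\big)\geq-Ct^n\int_M\varphi^2.$$
By the max-min principle, $\la\geq n-Ct^n$. Hence $(\Lambda_\eps)$ holds with $\eps=Ct^n$.

On the other hand, the values of $r$ at a pole and on the equator differ by at least $\omega(\eps)/C$. At these points $\nabla r=0$, so $|dF(e)|=R_0/r$ for unit vectors $e$. Both lower bounds follow.
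\end{proof}

\end{document}
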